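# A short proof of the stability of planar rarefaction waves, of any strength, for the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Wang and Y. Wang proved that planar rarefaction waves are asymptotically stable for the hard-sphere Boltzmann equation on $\mathbb R\times\mathbb T^2$. We derive their theorem from two differential inequalities, using one explicit velocity weight. The only nontrivial kinetic result we quote is the spectral gap of the linearized collision operator. The proof needs no restriction on the strength of the wave.

## 1. The result

Let $\mathbb D=\mathbb R\times\mathbb T^2$ and $T=\partial_t+v\cdot\nabla_x$. We consider

$$Tf=Q(f,f),\qquad f|_{t=0}=f_0,\qquad (x,v)\in\mathbb D\times\mathbb R^3, \tag{1}$$

where $Q$ is the symmetric bilinear hard-sphere collision operator. We absorb the gas constant into the temperature, so Maxwellians have the form $\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/(2\theta)}$.

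Fix two states $(\rho_\pm,u_\pm,\theta_\pm)$, with $\rho_\pm,\theta_\pm>0$, joined by a 3-rarefaction curve. Along this curve $u=(u_1,0,0)$, and the quantities $\rho\theta^{-3/2}$ and $u_1-\sqrt{15\theta}$ are constant. Parametrize the curve by the characteristic speed
$$w=u_1+\sqrt{5\theta/3}\in[w_-,w_+],$$
and let $M_w$ be the corresponding Maxwellian. The temperature increases with $w$.

Fix $q\ge2$. Let $\omega$ solve $\omega_t+\omega\omega_x=0$ with initial value $\omega_0$, where $\omega_0(\pm\infty)=w_\pm$ and $\omega_0'(y)$ is a constant multiple of $(1+y^2)^{-q}$. The smooth rarefaction wave of [WW] is
$$\bar w(t,x_1)=\omega(\varepsilon(1+t),\varepsilon x_1),\qquad \bar M=M_{\bar w}.$$
Its density, velocity and temperature are denoted by $\bar\rho,\bar u,\bar\theta$.

**Theorem.** *Let $k\ge2$ be an integer, let $\mu$ be any global Maxwellian of temperature greater than $\theta_+/2$, and let $X=L^2(\mu^{-1}dv)$. There are $\delta_0,\varepsilon_0,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and*
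$$\mathcal E_0:=\|f_0-\bar M(0)\|^2_{H^k(\mathbb D;X)}\le\delta_0,$$
*then (1) has a global solution satisfying*
$$\sup_{t\ge0}\|f-\bar M\|^2_{H^k(\mathbb D;X)}\le C(\mathcal E_0+\varepsilon),\qquad \lim_{t\to\infty}\|f-\bar M\|_{L^\infty(\mathbb D;X)}=0 .$$
*It is the only solution with $f-\bar M\in L^\infty_{\rm loc}([0,\infty);H^k(\mathbb D;X))$. It is nonnegative if $f_0$ is.*

### Previous results

Liu, Yang, Yu and Zhao [LYYZ] proved the stability of rarefaction waves in one space dimension. Wang and Wang [WW, Theorem 1.1] treated $\mathbb D$. Their statement has $k=3$, assumes $\theta_+<2\theta_-$, holds for some global Maxwellian $\mu$, and gives the bound $C(\delta_0+\varepsilon^{1/8})$. It is therefore contained in the theorem above. Their proof also takes all states of the wave close to the state of $\mu$; see [WW, Remark 2.1].

That proof writes the fluid part of (1) as a Navier–Stokes system with kinetic remainders. It then estimates the fluid and kinetic parts order by order, including all time derivatives up to order three, and returns to (1) for the top order.

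The same reduction underlies later work on non-cutoff kernels and boundaries [De] and on composite waves [WY]. The condition that the largest temperature be less than twice the smallest also appears in the hydrodynamic limit theorem of [WWZ]. We know of no earlier simplification of [WW], and of no earlier stability theorem for (1) covering rarefaction waves of every strength.

### What is new

The main new ingredient is the weight
$$W=\frac1{\bar M+\kappa\sqrt\mu}+\frac\kappa\mu,\qquad \kappa\ll1 .$$
The natural weight $1/\bar M$ loses three powers of $v$ under transport. The fixed weight $1/\mu$ does not symmetrize the linearized collision operator. The weight $W$ behaves like $1/\mu$ under transport and is almost as coercive as $1/\bar M$. Its coercivity comes from an exact algebraic splitting, identity (7), and does not require $\bar M$ to be close to $\mu$.

The a priori estimate then consists of one energy inequality, (19), and one moment inequality, (21). Each treats all orders at once. We need no Navier–Stokes reformulation, no time derivatives in the energy, no separate top-order estimate and no formulas for collision kernels. The removal of the temperature restriction, the range $k\ge2$ and the improvement from $\varepsilon^{1/8}$ to $\varepsilon$ come without extra work.

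The following ideas are borrowed, and we prove the forms we use:

- the decomposition around the solution's own Maxwellian [LY, LYY];
- the microscopic corrector, and the joint use of local and global Maxwellians [LYYZ] (see also [Ca]);
- the smooth profile and the sign of the entropy term [MN, KMN];
- the bilinear collision estimate [GPS];
- the thirteen-moment functional [Ka, Gu, Du].

### Notation

Put $\langle v\rangle=(1+|v|^2)^{1/2}$ and $X_\pm=L^2(\langle v\rangle^{\pm1}\mu^{-1}dv)$. Define $Y,Y_\pm$ like $X,X_\pm$, with $\sqrt\mu$ in place of $\mu$. Then
$$X_+\subset X\subset X_-\subset Y_+\subset Y,$$
and every polynomial moment is a bounded functional on $Y$.

For any of these spaces $V$, we write $|\cdot|_V$, $\|\cdot\|_V$ and $\|\cdot\|_{j,V}$ for the norms of $V$, $L^2(\mathbb D;V)$ and $H^j(\mathbb D;V)$. The norm of $L^2(\mathbb D)$ is $\|\cdot\|$. The derivatives $\nabla$ and $\partial^\alpha$ act on $x$ only, and $\iint$ denotes integration in $(x,v)$.

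Constants $c,C>0$ depend only on the end states, $q$, $k$ and $\mu$, unless a subscript indicates otherwise. Throughout, $\varepsilon\le1$. The hypothesis on $\mu$ enters only through the bound

$$|\partial_w^jM_w|\le C_j\sqrt\mu\,e^{-c|v|^2}\qquad(j\ge0). \tag{2}$$

## 2. The collision operator and the weight

Let $v'=v-((v-v_*)\cdot\Omega)\Omega$ and $v_*'=v_*+((v-v_*)\cdot\Omega)\Omega$. On $\mathbb R^3\times\mathbb S^2$ put $d\beta=\frac12|(v-v_*)\cdot\Omega|\,dv_*d\Omega$. Then
$$Q(\phi,\psi)=Q^+(\phi,\psi)-\tfrac12\big(\phi\,\nu[\psi]+\psi\,\nu[\phi]\big),$$
where
$$Q^+(\phi,\psi)=\int\phi(v')\psi(v_*')\,d\beta,\qquad \nu[\psi]=\pi\int|v-v_*|\psi(v_*)\,dv_* .$$

The form $Q^+$ is symmetric, because for hard spheres $v'$ and $v_*'$ are uniformly distributed antipodal points of the sphere with diameter $[v,v_*]$. The involution $(v,v_*)\mapsto(v',v'_*)$ preserves $d\beta\,dv$.

Put $\xi=(1,v,|v|^2)$, and call $\phi$ *microscopic* if $\int\xi\phi\,dv=0$. Every $Q(\phi,\psi)$ is microscopic, and $Q(M,M)=0$ for every Maxwellian $M$. Set
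$$L_w\phi=2Q(M_w,\phi)=-\nu[M_w]\phi+K_w\phi,\qquad K_w\phi=2Q^+(\phi,M_w)-M_w\nu[\phi].$$
Here $\nu[M_w]\ge c\langle v\rangle$.

Let $P_w\phi$ be the function $(z\cdot\xi)M_w$, $z\in\mathbb R^5$, for which $\phi^\perp=\phi-P_w\phi$ is microscopic. The projection $P_w$ is bounded on $Y$, and $L_wP_w=0$. We quote the classical spectral gap ([CIP, Chapter 7], [BM]):

$$\int\frac{\phi L_w\phi}{M_w}\,dv\le-c\int\frac{(\phi^\perp)^2}{M_w}\,dv\qquad\text{for }\phi\in L^2(\langle v\rangle M_w^{-1}dv). \tag{3}$$

The constant is uniform in $w$, by translation and dilation of $v$.

**Lemma 1.** *The following statements hold uniformly in $w$. They also hold with $(\sqrt\mu,Y,Y_\pm)$ in place of $(\mu,X,X_\pm)$.*

(a) *The $X_-$ norms of $Q^+(\phi,\psi)$, $\phi\,\nu[\psi]$ and $Q(\phi,\psi)$ are at most $C(|\phi|_X|\psi|_{X_+}+|\phi|_{X_+}|\psi|_X)$.*

(b) *The operators $Q^+(\cdot,M_w)$ and $K_w$, and their $w$-derivatives, are bounded on $X$.*

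(c) *There is $r_0$ such that, for all $\phi\in X_+$,*
$$\int\frac{\phi L_w\phi}\mu\,dv\le-c|\phi|_{X_+}^2+C\int_{|v|\le r_0}\phi^2\,dv .$$

*Proof.* (a) Since $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$, Cauchy–Schwarz gives
$$Q^+(\phi,\psi)^2\le\mu\,\nu[\mu]\int\frac{\phi^2}{\mu}(v')\,\frac{\psi^2}\mu(v_*')\,d\beta .$$
Divide by $\langle v\rangle\mu$ and integrate in $v$. Then apply the involution and use $|v-v_*|\le\langle v\rangle+\langle v_*\rangle$. For the loss terms use $|\nu[\psi]|\le C\langle v\rangle|\psi|_X$.

(b) Put $d\tilde\beta=e^{-c|v_*|^2-c|v_*'|^2}d\beta$, with $c$ small. By (2),
$$\frac{|Q^+(\phi,\partial_w^jM_w)|}{\sqrt\mu}\le C_j\int\frac{|\phi|}{\sqrt\mu}(v')\,d\tilde\beta .$$
Because $|(v-v_*)\cdot\Omega|=|v_*-v_*'|$, we have $\int d\tilde\beta\le C$ uniformly in $v$. The involution preserves $d\tilde\beta\,dv$. So by Cauchy–Schwarz the right side has $L^2(dv)$ norm at most $C_j|\phi|_X$. The term $\partial_w^jM_w\,\nu[\phi]$ is bounded using (2).

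(c) By (b), the left side is at most $\int(C-c\langle v\rangle)\phi^2\mu^{-1}dv$.

Finally, $\sqrt\mu$ is itself a Maxwellian, and (2) remains true with $\sqrt\mu$ in place of $\mu$. ∎

Part (a), Leibniz' rule and the embeddings $H^2(\mathbb D)\subset L^\infty$ and $H^1(\mathbb D)\subset L^4$ give

$$\|Q(\phi,\psi)\|_{j,X_-}\le C\big(\|\phi\|_{k,X}\|\psi\|_{j,X_+}+\|\phi\|_{k,X_+}\|\psi\|_{j,X}\big),\qquad0\le j\le k. \tag{4}$$

For $0<\kappa\le1$ define
$$W_w=\frac1{M_w+\kappa\sqrt\mu}+\frac\kappa\mu .$$
By (2), $W_w\ge c/\sqrt\mu+\kappa/\mu$ and $W_w+|\partial_wW_w|\le C_\kappa/\mu$.

**Lemma 2.** *There is a function $\eta(\kappa)$, tending to $0$ as $\kappa\to0$, such that for all $w$ and all $\phi\in X_+$,*

$$\int W_w\,\phi L_w\phi\,dv\le-c|\phi^\perp|_Y^2-c\kappa|\phi|_{X_+}^2+C\kappa|\phi|_Y^2, \tag{5}$$

$$\int\langle v\rangle^3|1-W_wM_w|\,|\phi|\,dv\le\eta(\kappa)|\phi|_Y+C\kappa|\phi|_X. \tag{6}$$

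*Proof.* Let $\chi=\kappa\sqrt\mu/(M_w+\kappa\sqrt\mu)$. Then $0\le\chi\le1$, and $\chi\le C_r\kappa$ on $|v|\le r$. Split $\phi$ into $\phi_1=(1-\chi)\phi$ and $\phi_2=\chi\phi$. Since
$$\frac{\phi}{M_w+\kappa\sqrt\mu}=\frac{\phi_1}{M_w}=\frac{\phi_2}{\kappa\sqrt\mu},$$
we have the identity

$$\int\frac{\phi L_w\phi}{M_w+\kappa\sqrt\mu}\,dv=\int\frac{\phi_1L_w\phi_1}{M_w}\,dv+\frac1\kappa\int\frac{\phi_2L_w\phi_2}{\sqrt\mu}\,dv. \tag{7}$$

The gap (3) applies to $\phi_1$, because $\phi_1^2/M_w\le\phi^2/(\kappa\sqrt\mu)$. Together with (2), it bounds the first term on the right by $-c|\phi_1^\perp|_Y^2$. By Lemma 1(c) for $\sqrt\mu$, the second term is at most
$$-\frac c\kappa|\phi_2|_Y^2+\frac C\kappa\int_{|v|\le r_0}\chi^2\phi^2\,dv\le-c|\phi_2|_Y^2+C\kappa|\phi|_Y^2 .$$
Now use $|\phi^\perp|_Y\le|\phi_1^\perp|_Y+C|\phi_2|_Y$, and add $\kappa$ times Lemma 1(c) for $\mu$. This proves (5).

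For (6), write $1-W_wM_w=\chi-\kappa M_w/\mu$ and apply Cauchy–Schwarz and (2). We may take $\eta(\kappa)^2=\sup_w\int\langle v\rangle^6\chi^2\sqrt\mu\,dv$, which tends to $0$. ∎

From now on $L$, $K$, $W$ and $\perp$ are evaluated at $w=\bar w(t,x_1)$.

## 3. The profile

Define
$$\sigma(t)=\frac{\varepsilon}{1+\varepsilon t},\qquad\tau(t)=\frac{\varepsilon^{3/2}}{(1+\varepsilon t)^{1+1/(8q)}} .$$
Then $\tau\le\sigma\le\varepsilon$, $\int_0^\infty\sigma^2dt=\varepsilon$ and $\int_0^\infty\tau\,dt=8q\sqrt\varepsilon$.

**Lemma 3.** *We have $\partial_1\bar w>0$ and $\|\partial_1\bar w\|^2\le C\sigma$. For $j\ge1$,*
$$|\partial_1^j\bar w|\le C_j\sigma,\qquad\|(\partial_1\bar w)^2\|+\|\partial_1^{j+1}\bar w\|\le C_j\tau .$$

*Proof.* Use the characteristics $x=y+t\omega_0(y)$, and put $a=\omega_0'(y)$ and $J=1+ta$. Then
$$\partial_x=J^{-1}\partial_y,\qquad 0<\omega_x=\frac aJ\le \frac C{1+t},\qquad\omega_{xx}=\frac{a'}{J^3}.$$
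For $i\ge1$ we have $|a^{(i)}|\le C_ia/\langle y\rangle$ and $|\partial_y^iJ|\le C_iJ$. Hence $|\partial_x^{j+1}\omega|\le C_ja\langle y\rangle^{-1}J^{-3}\le C_j/(1+t)$, and
$$\int|\partial_x^{j+1}\omega|^2dx\le C_j\int\Big(\frac aJ\Big)^{2+1/(4q)}a^{-1/(4q)}\langle y\rangle^{-2}dy\le C_j(1+t)^{-2-1/(4q)} .$$
The last step uses $a^{-1/(4q)}=C\langle y\rangle^{1/2}$. Also $\int\omega_x^p\,dx\le(w_+-w_-)\sup\omega_x^{p-1}$ for $p=2,4$. Rescaling by $\varepsilon$ gives the claims. ∎

Let $\zeta=(v-\bar u)/\sqrt{\bar\theta}$ and $\gamma=\partial_1\sqrt{\bar\theta}>0$. Since $\bar\rho\bar\theta^{-3/2}$ is constant, $\bar M$ is a constant multiple of $e^{-|\zeta|^2/2}$. Burgers' equation gives
$$T\bar w=(v_1-\bar w)\partial_1\bar w,\qquad v_1-\bar w=\sqrt{\bar\theta}\,\big(\zeta_1-\sqrt{5/3}\big).$$
Using also $T\bar u_1=\sqrt{15}\,T\sqrt{\bar\theta}$, we obtain

$$T\log\bar\theta=2\gamma\big(\zeta_1-\sqrt{5/3}\big),\qquad T\log\bar M=\gamma\Big[\sqrt{15}\big(\zeta_1^2-\tfrac13|\zeta|^2\big)+\zeta_1(|\zeta|^2-5)\Big]. \tag{8}$$

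In particular $T\bar M$ is microscopic.

### The sign of the entropy term

**Lemma 4.** *Let $M$ be a Maxwellian whose parameters $(\rho,u,\theta)$ are sufficiently close to $(\bar\rho,\bar u,\bar\theta)$. Put $m=M-\bar M$, $\ell=\log(M/\bar M)$ and $\Phi=M\ell-m$. Then*
$$\mathcal G:=\int\big(m\,T\log\bar M-\Phi\,T\log\bar\theta\big)\,dv\ge0 .$$

*Proof.* Put $r=\bar\rho/\rho$, $s=\theta/\bar\theta$, $\psi=(u-\bar u)/\sqrt{\bar\theta}$, and
$$\Psi(y)=y-1-\log y,\qquad\Sigma=\log r+\tfrac32\log s,\qquad\Pi=\psi_1(|\psi|^2+5s-5).$$
Under the probability measure $M\,dv/\rho$, the variable $\zeta$ is Gaussian with mean $\psi$ and covariance $sI$. Moreover $\ell=\frac12|\zeta|^2-\frac1{2s}|\zeta-\psi|^2-\Sigma$. Therefore
$$\begin{aligned}
\int m\,T\log\bar M\,dv&=\gamma\rho\big[\sqrt{15}(\psi_1^2-\tfrac13|\psi|^2)+\Pi\big],\\
\int\Phi\,dv&=\rho\big[\tfrac12|\psi|^2+\Psi(r)+\tfrac32\Psi(s)\big],\\
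\int\zeta_1\Phi\,dv&=\rho\big[\tfrac12\Pi-\psi_1\Sigma\big].
\end{aligned}$$
Combining these with (8) gives
$$\mathcal G=\sqrt{15}\,\gamma\rho\Big[\Big(\psi_1+\frac\Sigma{\sqrt{15}}\Big)^2+\frac23\Psi(r)+\Psi(s)-\frac{\Sigma^2}{15}\Big].$$
By Cauchy–Schwarz, $\Sigma^2\le\frac{15}4(\frac23\log^2r+\log^2s)$. Since $\log^2y\le4\Psi(y)$ near $y=1$, the bracket is nonnegative. ∎

### The corrector

Let $X_\pm^0$ be the microscopic subspaces of $X_\pm$. They do not depend on $w$. We claim that $L_w:X_+^0\to X_-^0$ is an isomorphism.

For small $\kappa$, (5) shows that the bounded form $-\int W_w\psi L_w\phi\,dv$ is coercive on $X_+^0$. This gives injectivity. Given $F\in X_-^0$, the Lax–Milgram lemma yields $\phi\in X_+^0$ such that $p=W_w(L_w\phi-F)$ satisfies $\int p\psi\,dv=0$ for all $\psi\in X_+^0$. Thus $p$ is a linear combination of the components of $\xi$. Then $\int p^2/W_w\,dv=\int p(L_w\phi-F)\,dv=0$, so $L_w\phi=F$.

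By (2) and Lemma 1(a), $L_w$ depends smoothly on $w$, and hence so does its inverse. Define
$$\Gamma(w)=L_w^{-1}\big[(v_1-w)\partial_wM_w\big],\qquad\bar G=\partial_1\bar w\;\Gamma(\bar w),\qquad S=Q(\bar G,\bar G)-T\bar G .$$
The argument of $L_w^{-1}$ is microscopic by (8), and $L\bar G=T\bar M$.

Since $T\partial_1\bar w=(v_1-\bar w)\partial_1^2\bar w-(\partial_1\bar w)^2$, we have $S=(\partial_1\bar w)^2S_1(\bar w)+\partial_1^2\bar w\,S_2(\bar w)$ with smooth $X_-$-valued functions $S_1,S_2$. Lemma 3 now gives, for $|\alpha|\le k$,

$$|\partial^\alpha\bar G|_{X_+}+|\partial^\alpha\partial_1\bar M|_{X_+}\le C\sigma,\qquad\|\bar G\|^2_{k,X_+}\le C\sigma,\qquad\|S\|_{k,X_-}\le C\tau. \tag{9}$$

In terms of $g=f-\bar M-\bar G$, equation (1) reads

$$Tg=Lg+Q(g,g)+2Q(\bar G,g)+S. \tag{10}$$

## 4. The a priori estimate

For a compact time interval $I$, let
$$\mathcal Z(I)=C(I;H^k(\mathbb D;X))\cap L^2(I;H^k(\mathbb D;X_+)).$$
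In this section $g\in\mathcal Z([0,t_*])$ solves (10), and for a small $\delta\in(0,1]$,

$$E(t):=\|g(t)\|_{k,X}^2\le\delta^2\quad\text{on }[0,t_*],\qquad\varepsilon\le\delta. \tag{11}$$

The moments $n=\int\xi g\,dv$ are uniformly $O(\delta)$. Let $M$ be the Maxwellian with the same five moments as $f$, and write
$$M=\bar Me^\ell,\qquad\ell=z(t,x)\cdot\xi,\qquad m=M-\bar M,\qquad h=g-m .$$
Then $h$ is microscopic.

The Gram matrix $\int\xi\otimes\xi\,M_w\,dv$ is positive definite. By the inverse function theorem, $z$ is therefore a smooth function of $(\bar w,n)$ that vanishes at $n=0$. By (10), $\partial_tn=\int\xi(S-v\cdot\nabla g)\,dv$. Together with (2) and (9), these facts give

$$|\langle v\rangle^3m|_{X}\le C|z|\le C|g|_Y,\qquad\|\nabla_{t,x}z\|\le C(\|\nabla g\|_Y+\sigma). \tag{12}$$

Put $h_0=h$, and $h_\alpha=\partial^\alpha g$ for $\alpha\ne0$. With sums over $|\alpha|\le k$, define
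$$D=\sum\|h_\alpha\|_{X_+}^2,\qquad D_Y=\sum\|h_\alpha\|_Y^2,\qquad D^\perp=\sum\|h_\alpha^\perp\|_Y^2,\qquad\mathcal R=\delta D+\frac{\sigma^2}\delta .$$
Note that $D_Y\le CD$ and $\sigma\sqrt D\le\mathcal R$.

**Proposition 5.** *For every sufficiently small $\delta$ there is $C_\delta$, independent of $t_*$ and $\varepsilon$, such that (11) implies*
$$\sup_{[0,t_*]}E+\int_0^{t_*}D\,dt\le C_\delta\,(E(0)+\varepsilon).$$

The rest of this section is the proof.

### 4.1. The equations

From $Q(M,M)=0$ we get $Lm+Q(m,m)=0$, and hence $Lg+Q(g,g)=Lh+Q(g+m,h)$. So (10) gives

$$T\partial^\alpha g=Lh_\alpha+R_\alpha\qquad(|\alpha|\le k), \tag{13}$$

where
$$\begin{aligned}
R_0&=Q(g+m,h)+2Q(\bar G,g)+S,\\
R_\alpha&=[\partial^\alpha,L]g+\partial^\alpha\big(Q(g,g)+2Q(\bar G,g)+S\big)\qquad(\alpha\ne0).
\end{aligned}$$
We claim that

$$\|R_\alpha\|_{X_-}\le C(\delta\sqrt D+\sigma). \tag{14}$$

By (11) and (12),
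$$\|g\|_{k,X_+}\le C(\delta+\sqrt D),\qquad\|h\|_X+\|\nabla g\|_{k-1,X}\le C\min(\delta,\sqrt D).$$
Apply (4) with $j=0$ to $Q(g,h)$, and with $j=k-1$ to $\nabla Q(g,g)=2Q(g,\nabla g)$. Both are bounded by $C\delta\sqrt D$. So is $Q(m,h)$, because $\sup_x|m|_{X_+}\le C\delta$. By (9), the commutator and the terms containing $\bar G$ or $S$ are bounded by $C\sigma\|g\|_{k,X_+}+C\tau$. Since $\tau\le\sigma\le\delta$, this proves (14).

Next, $Tm=\bar M\,T\ell+m\,(T\ell+T\log\bar M)$. By (8) and (12), the last product is $O(\delta\sqrt D+\sigma)$ in $L^2(\mathbb D;X)$. Hence

$$Th=Lh-\bar M\,T\ell+\tilde R_0, \tag{15}$$

where $\tilde R_0$ also satisfies (14).

In particular $h_\alpha\in L^2_{t,x}X_+$, $Th_\alpha\in L^2_{t,x}X_-$ and $z\in H^1_{t,x}$. For fixed $v$, the operator $T$ is a derivative in a constant direction, so this regularity justifies the energy identities below.

### 4.2. The energy inequality

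With $\Phi=M\ell-m$ as in Lemma 4, set
$$E_1=\iint\bar\theta\Big(\Phi+\frac12W\sum_{|\alpha|\le k}h_\alpha^2\Big).$$
As a function of $z$, the integral $\int\Phi\,dv$ vanishes together with its gradient at $0$, and its Hessian there is the Gram matrix. So it is comparable to $|z|^2$. By (12) and the bounds on $W$,

$$\|g\|_{k,Y}^2\le CE_1,\qquad C_\kappa^{-1}E\le E_1\le C_\kappa E. \tag{16}$$

The first constant does not depend on $\kappa$.

*The entropy.* We have $T\Phi=\ell\,TM-m\,T\log\bar M$. Lemma 4 therefore gives
$$\frac d{dt}\iint\bar\theta\Phi=\iint\bar\theta\ell\,TM-\int\bar\theta\,\mathcal G\,dx\le\iint\bar\theta\ell\,(S-Th).$$
Here we used $TM=T\bar M+Tg-Th$, and the fact that $T\bar M$ and $Tg-S$ are microscopic.

Since $\int\ell h\,dv=0$, we have $-\iint\bar\theta\ell\,Th=\iint h\,T(\bar\theta\ell)$. The part containing $T\bar\theta$ is $O(\sigma\sqrt D)$. Thus, by (9),

$$\frac d{dt}\iint\bar\theta\Phi\le\iint\bar\theta h\,T\ell+C\tau\sqrt E+C\mathcal R. \tag{17}$$

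*The quadratic terms.* Multiply (15) by $\bar\theta Wh$, and multiply (13) for $\alpha\ne0$ by $\bar\theta Wh_\alpha$. Integrate, and use (14) and $|T(\bar\theta W)|\le C_\kappa\delta\langle v\rangle/\mu$. Adding (17), we get

$$E_1'\le\sum_{|\alpha|\le k}\iint\bar\theta Wh_\alpha Lh_\alpha+\iint\bar\theta(1-W\bar M)\,h\,T\ell+C\tau\sqrt E+C_\kappa\mathcal R. \tag{18}$$

By (5), the sum is at most $-cD^\perp-c\kappa D+C\kappa D_Y$. Since $|T\ell|\le C\langle v\rangle^3|\nabla_{t,x}z|$, (6) and (12) bound the next term by
$$C\big(\eta(\kappa)\sqrt{D_Y}+\kappa\sqrt D\big)\big(\sqrt{D_Y}+\sigma\big).$$
Young's inequality now yields

$$\boxed{E_1'+cD^\perp+c\kappa D\le C(\kappa+\eta(\kappa))D_Y+C\tau\sqrt E+C_\kappa\mathcal R.} \tag{19}$$

### 4.3. The moment inequality

It remains to control $D_Y$ by $D^\perp$. Fix $|\alpha|\le k-1$ and put $\phi=\partial^\alpha g$. Define its moments
$$(a,b,\vartheta,A,B)=\int\Big(1,\ \zeta,\ \tfrac13|\zeta|^2-1,\ \zeta\otimes\zeta-\tfrac13|\zeta|^2I,\ \tfrac15\zeta(|\zeta|^2-5)\Big)\phi\,dv .$$
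Let
$$N=\|\nabla(a,b,\vartheta)\|,\qquad \Lambda=\sqrt{D^\perp}+\delta\sqrt D+\sigma .$$
We write $\simeq$ for equality up to an error of norm $O(\Lambda)$ in $L^2(\mathbb D)$ or $L^2(\mathbb D;Y)$.

A derivative falling on $\zeta$ produces such an error, and $(\partial_j\phi)^\perp\simeq0$. Computing $P_{\bar w}\partial_j\phi$, we therefore find

$$\partial_j\phi\simeq\Big(\partial_ja+\zeta\cdot\partial_jb+\tfrac12(|\zeta|^2-3)\partial_j\vartheta\Big)\frac{\bar M}{\bar\rho}. \tag{20}$$

In particular $\|\nabla\phi\|_Y\le C(N+\Lambda)$, $\nabla A\simeq0$ and $\nabla B\simeq0$.

Put $\partial_0=\bar\theta^{-1/2}(\partial_t+\bar u_1\partial_1)$, so that $T=\bar\theta^{1/2}(\partial_0+\zeta\cdot\nabla)$. For a fixed polynomial $p$, we have $\int p(\zeta)\,T\phi\,dv\simeq0$. This follows from (13), (14), the identity $Lh_\alpha=Lh_\alpha^\perp$, and the boundedness of $K$ on $Y$. Hence
$$\partial_0\int p(\zeta)\phi\,dv\simeq-\int p(\zeta)\,\zeta\cdot\nabla\phi\,dv .$$
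Insert (20). The standard Gaussian means of $\zeta_1^2$, $\zeta_1^2|\zeta|^2$ and $\zeta_1^2|\zeta|^4$ are $1$, $5$ and $35$, and we obtain
$$\partial_0a\simeq-\operatorname{div}b,\qquad\partial_0b\simeq-\nabla(a+\vartheta),\qquad\partial_0\vartheta\simeq-\tfrac23\operatorname{div}b,$$
$$\partial_0A\simeq-\big(\nabla b+\nabla b^{\mathsf T}-\tfrac23(\operatorname{div}b)I\big),\qquad\partial_0B\simeq-\nabla\vartheta .$$
The first line also shows that $\|\nabla_{t,x}(a,b,\vartheta)\|\le C(N+\Lambda)$.

For smooth $F,G$, and by density for $F,G\in H^1_{t,x}$, integration by parts gives
$$\frac d{dt}\int\bar\theta^{-1/2}F\,\partial_jG\,dx=\int(\partial_0F\,\partial_jG-\partial_jF\,\partial_0G)\,dx+O\big(\sigma\|F\|\,\|\nabla_{t,x}G\|\big).$$
Apply this to
$$I_\alpha=\int\bar\theta^{-1/2}\big(b\cdot\nabla a+A:\nabla b+B\cdot\nabla\vartheta\big)\,dx .$$
Since $\int\nabla b^{\mathsf T}:\nabla b\,dx=\|\operatorname{div}b\|^2\le\|\nabla b\|^2$, we get
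$$\begin{aligned}
I_\alpha'&=-\int\Big(|\nabla a|^2+\nabla a\cdot\nabla\vartheta+|\nabla\vartheta|^2+|\nabla b|^2-\tfrac23(\operatorname{div}b)^2\Big)dx+O\big(\Lambda(N+\Lambda)\big)\\
&\le-\tfrac14N^2+C\Lambda^2\le-c\|\nabla\phi\|_Y^2+C\Lambda^2 .
\end{aligned}$$

Let $E_2=\sum_{|\alpha|\le k-1}I_\alpha$. The only term of $D_Y$ not yet controlled is $\|h\|_Y^2$, and it is at most $D^\perp$ because $h=h^\perp$. Therefore

$$\boxed{E_2'+cD_Y\le CD^\perp+C\mathcal R.} \tag{21}$$

Also $|E_2|\le C\|g\|_{k,Y}^2\le CE_1$, by (16).

### 4.4. Closing the estimate

Add $\lambda$ times (21) to (19), and choose the parameters in the following order.

1. Take $\lambda>0$, independent of $\kappa$, so small that $\lambda|E_2|\le\frac12E_1$ and $\lambda CD^\perp$ is absorbed by $cD^\perp$.
2. Take $\kappa$ so small that $C(\kappa+\eta(\kappa))D_Y$ is absorbed by $\lambda cD_Y$. From now on $\kappa$ is fixed.
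3. Take $\delta$ so small that the multiples of $\delta D$ coming from $\mathcal R$ are absorbed by $\frac12c\kappa D$.

Then $E_1+\lambda E_2$ is comparable to $E$, and
$$(E_1+\lambda E_2)'+cD\le C\tau\sqrt E+C_\delta\sigma^2 .$$
Integrating in time gives
$$\sup E+\int_0^{t_*}D\,dt\le C_\delta\big(E(0)+\varepsilon+\sqrt\varepsilon\,\sup\sqrt E\big).$$
Young's inequality completes the proof of Proposition 5. ∎

## 5. Proof of the theorem

**Local existence.** For fixed $v$, the linear equation $T\phi+\nu[\bar M]\phi=F$ is solved along characteristics. We have $\nu[\bar M]\ge c\langle v\rangle$, and $|\partial^\alpha\nu[\bar M]|\le C\varepsilon\langle v\rangle$ for $1\le|\alpha|\le k$. So for small $\varepsilon$,
$$\frac d{dt}\|\phi\|_{H^k_x}^2+c\langle v\rangle\|\phi\|_{H^k_x}^2\le C\langle v\rangle^{-1}\|F\|_{H^k_x}^2 .$$

Let $I=[t_0,t_0+t_1]$ with $t_1\le1$, and prescribe $\phi(t_0)=g_0$. For $g\in\mathcal Z=\mathcal Z(I)$ take $F=Kg+Q(g+2\bar G,g)+S$. Integrate the last inequality in time and against $\mu^{-1}dv$. By Lemma 1(b), (4) and (9),
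$$\|\phi\|_{\mathcal Z}\le C(\|g_0\|_{k,X}+\varepsilon)+C\big(\sqrt{t_1}+\varepsilon+\|g\|_{\mathcal Z}\big)\|g\|_{\mathcal Z}.$$
Continuity of $\phi$ in time follows by dominated convergence in $v$.

In the same way, the map $g\mapsto\phi$ has Lipschitz constant at most $C(\sqrt{t_1}+\varepsilon+r)$ on the ball of radius $r$ in $\mathcal Z$. By the contraction principle there are $t_1,\delta_1>0$, independent of $t_0$, such that (10) has a solution in $\mathcal Z(I)$ whenever $\|g_0\|_{k,X}\le\delta_1$ and $\varepsilon\le\delta_1$.

**Global existence and the uniform bound.** Fix $\delta\le\delta_1$ for which Proposition 5 holds. By (9), $E(0)\le2\mathcal E_0+C\varepsilon$. Choose $\delta_0$ and $\varepsilon_0\le\delta$ so small that $E(0)$ and $C_\delta(E(0)+\varepsilon)$ are both at most $\delta^2/2$.

The function $E$ is continuous, and by Proposition 5 it can never reach $\delta^2$. So the solution extends to all times in steps of length $t_1$, and
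$$\sup_{t\ge0}E+\int_0^\infty D\,dt\le C(\mathcal E_0+\varepsilon).$$
Since $f-\bar M=g+\bar G$, this and (9) give the uniform bound.

**Convergence.** Let $y(t)=\sum_{1\le|\alpha|\le k}\|\partial^\alpha g\|_X^2$. Then $y\le D$, and $|y'|\le C(D+\sigma^2)$ by (13), (14) and Lemma 1(a). Thus $y$ and $y'$ are integrable on $(0,\infty)$, and $y(t)\to0$.

Let $g^0$ be the mean of $g$ over $\mathbb T^2$. The one-dimensional Sobolev inequality gives $\sup_x|g^0|_X^2\le2\sqrt{Ey}$. Poincaré's inequality on $\mathbb T^2$ gives
$$\sup_x|g-g^0|_X^2\le C\|g-g^0\|_{2,X}^2\le Cy .$$
Finally, $\sup_x|\bar G|_X\le C\sigma$. Hence $\sup_x|f-\bar M|_X\to0$.

**Uniqueness.** Let $f+\phi$ be another solution in the stated class, with the same data. Then
$$T\phi=L\phi+2Q(f-\bar M,\phi)+Q(\phi,\phi).$$
Since $X\subset Y_+$, we may multiply by $\phi/\sqrt\mu$ and integrate. Lemma 1 for $\sqrt\mu$ gives
$$\frac d{dt}\|\phi\|_Y^2+\Big(c-C\sup_x|f-\bar M|_X\Big)\|\phi\|_{Y_+}^2\le C\|\phi\|_Y^2+C\sup_x|\phi|_X\,\|\phi\|_Y\|\phi\|_{Y_+}.$$
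After decreasing $\delta_0$ and $\varepsilon_0$, the bracket is at least $c/2$. The quantity $\sup_x|\phi|_X$ is locally bounded in time. Young's and Gronwall's inequalities give $\phi=0$.

**Positivity.** Let $f_0\ge0$ and $\phi=\max(-f,0)$. Then $\phi(0)=0$, $0\le\phi\le|f-\bar M|$, and
$$T\phi+\nu[\bar M]\phi\le2Q^+\big(\phi,\bar M+|f-\bar M|\big)-\nu[f-\bar M]\phi .$$
Multiply by $\phi/\sqrt\mu$ and integrate. Lemma 1(a) and (b) for $\sqrt\mu$, with the smallness of $\sup_x|f-\bar M|_X$, give $\frac d{dt}\|\phi\|_Y^2\le C\|\phi\|_Y^2$. Hence $\phi=0$. ∎
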